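# Universal Difference-in-Differences under Equal Reliability

Claude

*Autonomous unpublished manuscript*

**Abstract**

Parallel trends can be derived from a model in which treatment depends arbitrarily on an unmeasured confounder, but it is tied to one outcome scale. Odds ratio equi-confounding applies to every scale and outcome type, but it restricts the confounding bias directly. We give a model with the advantages of both. The two treatment-free outcomes are conditionally independent measurements of an arbitrary confounder, and they are *equally reliable*: they predict every function of the confounder equally well. We prove that two periods of panel data then identify the whole counterfactual distribution in the treated. No monotonicity, completeness or rank condition is needed. The identifying formula replaces each nonzero canonical correlation between the two outcomes in the control group by one. Equal reliability is necessary for any smooth $f$-divergence between the arms to be stable over time under all selection mechanisms. We bound the bias when it fails, with the best possible constant. A canonical correlation estimator is consistent without smoothness assumptions and efficient under explicit conditions. It attains the minimax rate, which we determine up to logarithmic factors.

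KEY WORDS: Canonical correlation, difference-in-differences, minimax rate, polar decomposition, reliability, unmeasured confounding.

## 1 Introduction

Difference-in-differences (DiD) is usually justified by an additive model in which selection on the unobserved unit effect is unrestricted. The resulting parallel trends (PT) assumption rarely survives a change of scale (Roth and Sant'Anna, 2023). Tchetgen Tchetgen, Park and Richardson (2024) and Park and Tchetgen Tchetgen (2022) therefore asked for a *universal* DiD (UDiD), one that applies to any outcome type, scale and effect measure. They obtained one by assuming odds ratio equi-confounding (OREC). OREC concerns the bias produced by the selection mechanism that happened to operate. This leaves a basic question. Is there a universal, two-period DiD that follows from a model of the outcomes alone, whatever the confounder and however units select on it?

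We show that there is. Section 3.1 proves identification under equal reliability. Section 3.2 shows in what sense the assumption is necessary, bounds the bias when it fails, and explains how an earlier outcome can test it. Section 3.3 treats estimation, including the minimax rate. Section 4 gives examples, and the Appendix contains the proofs.

Earlier identification results use other structure. Changes-in-changes requires a monotone outcome model and gives only bounds for discrete outcomes without further assumptions (Athey and Imbens, 2006). Its multivariate version requires a form of cyclical monotonicity (Torous, Gunsilius and Rigollet, 2024). General confounders can be handled with additional proxies and completeness conditions (Miao, Geng and Tchetgen Tchetgen, 2018). Ishimaru (2026) does so for DiD with three blocks of outcomes, building on Hu and Schennach (2008). Methods with one proxy assume that the confounder is the potential outcome itself (Park, Richardson and Tchetgen Tchetgen, 2024), or that the error mechanism is known (Vollmer, Pfister and Weichwald, 2026).

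The closest idea is the standardized gain score of Kenny (1975), which is the linear, one-factor case of our formula. Nonlinear canonical correlations are classical (Lancaster, 1958; Breiman and Friedman, 1985). We are not aware of an earlier use of their polar factor for causal identification.

## 2 Notation and A Brief Review of UDiD

We observe a binary treatment $A$ and outcomes $Y_0,Y_1$, measured before and after treatment. The outcomes take values in standard Borel spaces, which need not be the same. Let $Y_t^a$ be the potential outcomes. Write $E_c$ and $E_{tr}$ for expectations given $A=0$ and $A=1$. Let $P_t$ be the law of $Y_t$ among controls. Norms and inner products are those of $L^2$ among controls.

**Assumption 1** (*Consistency and no anticipation*). $Y_0=Y_0^0$ and $Y_1=Y_1^A$.

**Assumption 2** (*Unmeasured confounder*). There is a random element $U$ such that $A$, $Y_0^0$ and $Y_1^0$ are mutually independent given $U$. The law of $U$ among the treated has a density $\ell\in L^2(\nu)$ with respect to its law $\nu$ among controls.

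We call $\ell$ the *selection mechanism*. The dimension of $U$ is unrestricted. For $g\in L^2(P_1)$, the target is
$$\theta=E\{g(Y_1^0)\mid A=1\}.$$
With $g(y)=y$, the average treatment effect on the treated (ATT) is $E_{tr}(Y_1)-\theta$. Indicator functions give the counterfactual distribution, and hence quantile effects.

Let $L_t$ be the density, with respect to $P_t$, of the law of $Y_t^0$ among the treated. Then $L_0$ is identified and $\theta=\langle g,L_1\rangle$. Define the contractions
$$B_ta=E_c\{a(U)\mid Y_t\},\qquad Cf=E_c\{f(Y_0)\mid Y_1\}.$$
The operator $C$ is identified, but $B_0$ and $B_1$ are not. Assumption 2 gives $E_{tr}f(Y_t^0)=E_c\{\ell(U)f(Y_t)\}$ and $E_c\{f_0(Y_0)f_1(Y_1)\}=\langle B_0^*f_0,B_1^*f_1\rangle$. That is,
$$L_t=B_t\ell,\qquad C=B_1B_0^*. \tag{1}$$

In this notation, OREC says that $L_1\propto L_0$. The structural model that Tchetgen Tchetgen et al. (2024) give for OREC requires the law of the confounder given $(Y_t=y,A=0)$ to be the same in both periods. This can be severe. Suppose that $U$ is time-invariant and that $Y_t$ is binary and associated with $U$. Then $\nu$ is a mixture of the same two distinct conditional laws in both periods. The mixing weights must agree, so the control group can have no trend.

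## 3 Universal DiD under Equal Reliability

### 3.1 Identification via the Polar Decomposition

For a nonconstant $a\in L^2(\nu)$, define the reliability of $Y_t$ as a measurement of $a(U)$ by
$$R_t^2(a)=\frac{\operatorname{var}_c[E_c\{a(U)\mid Y_t\}]}{\operatorname{var}_c\{a(U)\}}.$$

**Assumption 3** (*Equal reliability*). $R_0^2(a)=R_1^2(a)$ for every such $a$.

Equivalently, $B_0^*B_0=B_1^*B_1$. The assumption does not involve $\ell$, and the common reliability is unknown. It is unchanged if each outcome is transformed by its own one-to-one map.

Write $C=W|C|$ for the polar decomposition. Here $|C|=(C^*C)^{1/2}$, and $W$ is the unique partial isometry that satisfies this equation and has the same kernel as $C$. It is determined by the joint law of $(Y_0,Y_1)$ among controls, and $W1=1$, $W^*1=1$.

**Theorem 1.** *Under Assumptions 1–3, the law of $Y_1^0$ among the treated is identified by $L_1=WL_0$. For every $g\in L^2(P_1)$,*
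$$\theta=\langle g,WL_0\rangle=E_{tr}\{(W^*g)(Y_0)\}. \tag{2}$$

Suppose that $C$ is compact, with canonical correlations $\sigma_j>0$ and canonical functions $\phi_j(Y_0),\psi_j(Y_1)$, including the constant pair. Consider
$$\sum_j\sigma_j^{\gamma}\,E_{tr}\{\phi_j(Y_0)\}\,\psi_j .$$
Adjustment for the lagged outcome (Ding and Li, 2019) corresponds to $U=Y_0$ and gives $L_1$ by this formula with $\gamma=1$. Single proxy control corresponds to $U=Y_1^0$ and, under completeness, gives $\gamma=-1$. Theorem 1 gives $\gamma=0$. It never divides by a canonical correlation, so it involves no ill-posed inversion.

Baseline covariates $X$ are covered by replacing $Y_t$ with $(Y_t,X)$ and $U$ with $(U,X)$. Assumption 3 then asks for equal reliability within levels of $X$.

### 3.2 Necessity, Sensitivity and Validation

Measure the departure from Assumption 3 by
$$\eta=\sup_a|R_1^2(a)-R_0^2(a)|=\|B_1^*B_1-B_0^*B_0\|.$$

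**Theorem 2.** *Let Assumptions 1 and 2 hold.*

*(a) Fix the law of $(U,Y_0,Y_1)$ among controls, and let $\ell$ range over all bounded densities. The following are equivalent.*

1. *Assumption 3 holds.*
2. *For every $\ell$, both $L_1=WL_0$ and $L_0=W^*L_1$.*
3. *For some convex $f$ that is $C^2$ near $1$, with $f(1)=0$ and $f''(1)>0$, the divergence $\int f(L_t)\,dP_t$ is the same at $t=0,1$ for every $\ell$.*

*(b) Without Assumption 3,*
$$|\theta-\langle g,WL_0\rangle|\le\sqrt{2\eta}\;\operatorname{sd}_c\{g(Y_1)\}\;\operatorname{sd}_c\{\ell(U)\}. \tag{3}$$
*The constant $\sqrt2$ cannot be reduced. No function of the observed law satisfies (3) in general with a constant below $1$.*

Part (a) relates the result to equi-confounding. Suppose that the *amount* of confounding, measured by the Kullback–Leibler, Hellinger or $\chi^2$ divergence, is stable over time however units select. Then Assumption 3 holds. The *shape* of the confounding, which OREC holds fixed, may change, and Theorem 1 recovers it from the panel.

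An earlier outcome can be used to check Assumption 3. Suppose that $Z$ is independent of $(Y_0,Y_1)$ given $U$ among controls. For $a(U)=E_c\{z(Z)\mid U\}$ we have $B_ta=E_c\{z(Z)\mid Y_t\}$. Assumption 3 therefore implies that $Y_0$ and $Y_1$ predict every $z(Z)$ equally well among controls. If these functions $a$ are dense in $L^2(\nu)$, the converse holds. Unlike a pre-trend test, this check concerns the post-exposure period itself.

### 3.3 Estimation via Canonical Correlations

We condition on the two arm sizes, whose shares of $n$ tend to $p_c,p_{tr}>0$. Units are independent and identically distributed within arms, and $\mathbb P_c,\mathbb P_{tr}$ denote sample averages.

Choose finite-dimensional spaces $V_t\subset L^2(P_t)$ containing the constants, such as bin indicators or piecewise polynomials. Let $\Pi_t$ be the orthogonal projection onto $V_t$. Let $\zeta^2$ bound $\sup_y\sum_jb_{tj}(y)^2$ for orthonormal bases $(b_{tj})$ of both spaces.

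Run an uncentered canonical correlation analysis of $V_0$ and $V_1$ among controls. This gives correlations $\hat\sigma_j>0$ and empirically orthonormal functions $\hat\phi_j,\hat\psi_j$. For $\tau\ge0$, set
$$\hat\theta=\sum_j\frac{\hat\sigma_j}{\sqrt{\hat\sigma_j^2+\tau^2}}\;\mathbb P_{tr}\{\hat\phi_j(Y_0)\}\;\mathbb P_c\{\hat\psi_j(Y_1)g(Y_1)\}. \tag{4}$$
Set $\hat\theta=0$ if an empirical Gram matrix is singular.

For rates we use three conditions, with a constant $K\ge1$.

- **(R1)** $|g|$, $L_0$, and the density of the control law of $(Y_0,Y_1)$ with respect to $P_0\otimes P_1$ are at most $K$.
- **(R2)** $g=|C^*|^\lambda a$ and $L_0=|C|^\mu b$, where $\|a\|,\|b\|\le K$, $\lambda\in[0,1]$ and $\mu\in[1/2,1]$. Put $s=\lambda+\mu$.
- **(R3)** $\|\Pi_tf\|_\infty\le K\|f\|_\infty$, and $\delta$ bounds both $\|(I-\Pi_1)C\|$ and $\|(I-\Pi_0)C^*\|$.

Condition (R2) is a source condition, as in Bennett et al. (2023). For $\lambda=0$ (where $|C^*|^0=I$) and $\mu=1/2$, it follows from Assumptions 1–3 once $K\ge\max(\|g\|,\|\ell\|)$.

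To describe the influence function, let $u=(u_0,u_1)$ and $v=(v_0,v_1)$ be the unique solutions, for $\omega>0$, of
$$Cu_0+\omega u_1=g,\quad C^*u_1=\omega u_0,\qquad C^*v_1+\omega v_0=L_0,\quad Cv_0=\omega v_1. \tag{5}$$
Define
$$D_\omega(u,v)=v_1(Y_1)\{g(Y_1)-u_0(Y_0)-\omega u_1(Y_1)\}+v_0(Y_0)\{u_1(Y_1)-\omega u_0(Y_0)\}.$$

**Theorem 3.** *Let Assumptions 1–3 hold, and let $\zeta^2\log n/n\to0$.*

*(a) If $\Pi_t\to I$ strongly and $\tau\to0$, then $\hat\theta\to\theta$ in probability for every $g\in L^2(P_1)$. The choice $\tau=0$ is allowed.*

*(b) Let (R1)–(R3) hold, and take $\tau=\varepsilon:=\delta+\zeta/\sqrt n\to0$. Uniformly over such laws, $\hat\theta$ truncated to $[-K,K]$ satisfies*
$$E|\hat\theta-\theta|\lesssim n^{-1/2}+\varepsilon^s\log n .$$

*(c) If in addition $\varepsilon^s\log n=o(n^{-1/2})$, then at each fixed law*
$$\hat\theta-\theta=\mathbb P_{tr}\{W^*g(Y_0)-\theta\}+\mathbb P_cD+o_P(n^{-1/2}),\qquad D=\frac2\pi\int_0^\infty D_\omega(u,v)\,d\omega .$$
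*Hence $\sqrt n(\hat\theta-\theta)$ is asymptotically normal with mean zero and variance $\operatorname{var}_{tr}(W^*g)/p_{tr}+E_c(D^2)/p_c$. The estimator is efficient for (2) in the nonparametric model for the observed data.*

For finite outcomes with $C$ invertible, part (c) applies with $\delta=0$ and $s=2$. When the asymptotic variance is positive, computing (4) on a fixed number of disjoint, equal-sized folds gives an asymptotically valid Student $t$ interval.

The rate in (b) is essentially the best possible. Let both outcomes lie in $[0,1]^d$, let $g(y)$ be the first coordinate of $y$, and fix $\alpha>0$. Let $\mathcal P$ contain the observed laws that satisfy Assumptions 1–3, (R1), (R2) and two further conditions:

- $P_0$ and $P_1$ have Lebesgue densities between $1/K$ and $K$;
- $C$ and $C^*$ map the unit ball of $L^2$ into the ball of radius $K$ in the Sobolev space $H^\alpha$.

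**Theorem 4.** *For $K$ large enough and all large $n$,*
$$n^{-1/2}+\frac{n^{-s\alpha/(2\alpha+d)}}{(\log n)^{5}}\;\lesssim\;\inf_{\tilde\theta}\sup_{P\in\mathcal P}E_P|\tilde\theta-\theta|\;\lesssim\;n^{-1/2}+n^{-s\alpha/(2\alpha+d)}\log n .$$
*The truncated estimator (4) attains the upper bound. Root-$n$ estimation is possible if $(s-1)\alpha>d/2$ and impossible if $(s-1)\alpha<d/2$.*

The same bounds hold for the ATT, because $E_{tr}\,g(Y_1)$ is estimated by a sample mean.

## 4 Illustrations

*Nonseparable outcomes.* Let $Y_t^0=h_t\{m(U,\epsilon_t)\}$, where $\epsilon_0,\epsilon_1$ are i.i.d. and independent of $(U,A)$. The function $m$ is arbitrary, and $h_0,h_1$ are unknown, measurable and one-to-one. The pair $(U,m(U,\epsilon_t))$ has the same law in both periods, so Assumption 3 holds.

*Serial correlation.* Suppose instead that $Y_t^0=h_t(S_t)$. Given a unit effect $U_0$, let $(S_t)$ be a stationary, reversible, continuous-time Markov process independent of $A$. Take $U=(U_0,S_{1/2})$. Then $S_0$ and $S_1$ are i.i.d. given $U$, and Assumption 3 holds again.

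*Discrete outcomes with trends.* Let the density of $Y_t^0$ given $U=u$, with respect to $P_t$, be the finite sum
$$1+\sum_j\xi_j(u)\phi_{tj}(y). \tag{6}$$
Here $E_c\xi_j(U)=0$, and $(\phi_{tj})_j$ is any mean-zero orthonormal system in $L^2(P_t)$. Then $B_ta=E_ca+\sum_jE_c(a\xi_j)\phi_{tj}$, whose norm does not depend on $t$. Time may thus change both the marginal law and the way each latent factor is expressed. For a binary outcome, (6) reads $\Pr(Y_t^0=1\mid U)=p_t+\sqrt{p_t(1-p_t)}\,\xi(U)$, and $p_0$ may differ from $p_1$.

*Closed form.* Suppose that, among controls, each outcome has a linear regression on the other, with correlation $\rho>0$. This covers binary and bivariate normal outcomes. Then $W^*$ maps standardized $Y_1$ to standardized $Y_0$, and
$$E_{tr}(Y_1^0)=E_c(Y_1)+\frac{\operatorname{sd}_c(Y_1)}{\operatorname{sd}_c(Y_0)}\{E_{tr}(Y_0)-E_c(Y_0)\}.$$
This is Kenny's standardized gain. PT uses the multiplier $1$, and OREC in the Gaussian model uses the ratio of variances.

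## 5 Concluding Remarks

Equal reliability gives a two-period DiD for arbitrary outcomes and effect measures, with unrestricted selection on an arbitrary confounder, subject to overlap. It neither implies nor follows from OREC.

The method has costs. It needs panel data rather than repeated cross-sections. Assumption 2 excludes selection on the transitory part of $Y_0$. OREC always returns a probability distribution, whereas data with $WL_0\not\ge0$ refute our model.

Two estimation questions remain open. We have not closed the logarithmic gap in Theorem 4. Theorem 3(a) covers continuous covariates, but our rates do not, because $C$ is then not compact.

# Appendix

## A Details of the Main Paper

### A.1 Observed Laws Compatible with the Model

**Lemma 1.** *Let the control law have density $1+\sum_j\sigma_j\phi_j(y_0)\psi_j(y_1)$ with respect to $P_0\otimes P_1$, and let $L_0=1+\sum_jc_j\phi_j$. Here the sums are finite, $\sigma_j>0$, and $(\phi_j),(\psi_j)$ are mean-zero orthonormal systems. Put $m_j=\max(\|\phi_j\|_\infty,\|\psi_j\|_\infty)$. If*
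$$\sum_j\pi_j\le1,\qquad\pi_j:=\sigma_jm_j^2+c_j^2/\sigma_j,$$
*then the observed law arises from a model satisfying Assumptions 1–3, with $0\le\ell\le2$.*

*Proof.* Let $U=(I,S)$. Among controls, $I=j$ with probability $\pi_j$, $I=0$ otherwise, and $S$ is an independent uniform sign. Use (6) with the systems $(\phi_j)$ and $(\psi_j)$ and with $\xi_j=S\,1(I=j)\sqrt{\sigma_j/\pi_j}$. These densities are nonnegative because $\sigma_jm_j^2\le\pi_j$. Since $E_c(\xi_i\xi_j)=\sigma_j1(i=j)$, they reproduce the control law.

Take $\ell=1+\sum_jc_j\xi_j/\sigma_j$. It lies in $[0,2]$ because $c_j^2\le\sigma_j\pi_j$, and $B_0\ell=L_0$. Finally, draw $Y_1^1$ from the observed law of $Y_1$ given $(Y_0,A=1)$. ∎

For finite outcomes with equally many categories, the hypothesis holds on a nonempty open set of laws: take small, distinct $\sigma_j$ of full rank and $L_0$ near $1$. The model therefore imposes no equality constraints there.

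### A.2 An Integral of Doubly Robust Functionals

The following holds for any contraction $C:\mathcal H_0\to\mathcal H_1$ between real Hilbert spaces and any $g\in\mathcal H_1$, $L_0\in\mathcal H_0$. On $\mathcal H_0\oplus\mathcal H_1$ define
$$J(w_0,w_1)=(-C^*w_1,Cw_0),\qquad Q_\omega(w',w)=\langle w',(\omega+J)w\rangle .$$
The operator $J$ is skew-adjoint, so $Q_\omega(w,w)=\omega\|w\|^2$. Equations (5) say that $u=(\omega+J)^{-1}(0,g)$ and $v=(\omega-J)^{-1}(L_0,0)$. Explicitly,
$$u=\big((C^*C+\omega^2)^{-1}C^*g,\ \omega(CC^*+\omega^2)^{-1}g\big),\qquad v=\big(\omega(C^*C+\omega^2)^{-1}L_0,\ C(C^*C+\omega^2)^{-1}L_0\big).$$
Put $\theta_\omega=\langle L_0,u_0\rangle$ and $\theta^\tau=\langle g,C(C^*C+\tau^2)^{-1/2}L_0\rangle$, with $\theta^0=\langle g,WL_0\rangle$. Also put
$$\Phi_\omega(u',v')=\langle L_0,u_0'\rangle+\langle v_1',g\rangle-Q_\omega(v',u').$$

**Lemma 2.** *With $\omega(x)=\sqrt{\tau^2+x^2}$,*
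$$\theta^\tau=\frac2\pi\int_0^\infty\theta_{\omega(x)}\,dx,\qquad|\theta_\omega|\le\|g\|\|L_0\|/\omega^2, \tag{7}$$
$$|\theta^{\tau'}-\theta^\tau|\le\tau^2\|u\|\|v\|\quad\text{for }0\le\tau'<\tau,\text{ with }u,v\text{ taken at }\omega=\tau, \tag{8}$$
$$\theta_\omega-\Phi_\omega(u',v')=Q_\omega(v-v',u-u')\quad\text{for all }u',v'. \tag{9}$$

*Proof.* For (7), apply the spectral theorem to
$$\frac2\pi\int_0^\infty\frac{\sigma\,dx}{\sigma^2+\tau^2+x^2}=\frac{\sigma}{\sqrt{\sigma^2+\tau^2}}\qquad(\sigma>0).$$
For (8), the two spectral multipliers differ by at most $1-\sigma/\sqrt{\sigma^2+\tau^2}\le\tau^2/(\sigma^2+\tau^2)$. Apply Cauchy–Schwarz, noting that $\|u\|^2=\langle g,(CC^*+\tau^2)^{-1}g\rangle$ and $\|v\|^2=\langle L_0,(C^*C+\tau^2)^{-1}L_0\rangle$.

For (9), expand the right side using $Q_\omega(w,u)=\langle w_1,g\rangle$ and $Q_\omega(v,w)=\langle L_0,w_0\rangle$. ∎

In the population, $\Phi_\omega(u',v')=E_{tr}u_0'(Y_0)+E_cD_\omega(u',v')$, and (9) says that this functional is doubly robust.

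We also apply Lemma 2 to $V_0,V_1$ with the empirical control inner products, whose norm we write $\|\cdot\|_n$. In that case:

- $\hat C$ represents the form $\mathbb P_c\{f_0(Y_0)f_1(Y_1)\}$;
- $\hat g$ is the empirical projection of $g$;
- $\hat L_0$ represents the functional $f\mapsto\mathbb P_{tr}f(Y_0)$.

Hats denote the resulting objects. In particular, $\hat\Phi_\omega(u',v')=\mathbb P_{tr}u_0'+\mathbb P_cD_\omega(u',v')$, and $\hat\theta^\tau$ is the estimator (4).

## B Proof of the Results

### B.1 Theorem 1

By (1) and Assumption 3,
$$C^*C=B_0B_1^*B_1B_0^*=(B_0B_0^*)^2 .$$
Nonnegative square roots are unique, so $|C|=B_0B_0^*$. Hence $WB_0B_0^*=C=B_1B_0^*$, and $WB_0=B_1$ on the closure of the range of $B_0^*$.

The orthogonal complement of that range is $\ker B_0$. Both operators vanish there, since $\|B_1a\|=\|B_0a\|$. Thus $WB_0=B_1$, and $L_1=B_1\ell=WL_0$. ∎

The polar decomposition of $B_0$ also gives $L_0=|C|^{1/2}b$ with $\|b\|\le\|\ell\|$. In particular, $L_0\perp\ker C$.

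### B.2 Theorem 2

*Part (a).* Statement 1 implies statement 2 by Theorem 1, applied in both directions of time. Statement 2 gives $\|L_1\|\le\|L_0\|\le\|L_1\|$, which is statement 3 with $f(x)=(x-1)^2$.

Under statement 3, take $\ell=1+xa$ with $a$ bounded and centered. As $x\to0$, the divergence is $f''(1)x^2\|B_ta\|^2/2+o(x^2)$. So $\|B_0a\|=\|B_1a\|$ on a dense set of centered functions, and statement 1 follows.

*Part (b).* The operator $B_1-WB_0$ and its adjoint annihilate constants. The bias therefore equals $\langle g-E_cg,(B_1-WB_0)(\ell-1)\rangle$, and it suffices to show that $\|B_1-WB_0\|^2\le2\eta$. This is an inequality of Powers–Størmer (1970) type.

Define operators from $L^2(\nu)$ into $L^2(P_1)\oplus L^2(P_0)$ by
$$T_1=(B_1,\,0),\qquad T_0=(WB_0,\,(I-W^*W)B_0).$$
Then $T_t^*T_t=B_t^*B_t$ and $T_1T_0^*=|C^*|\oplus0\ge0$. With $\Delta=T_1-T_0$ and $\Sigma=T_1+T_0$, it follows that
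$$\Delta\Sigma^*=\Sigma\Delta^*,\qquad\Delta\Delta^*\le\Sigma\Sigma^*,\qquad\Delta^*\Sigma+\Sigma^*\Delta=2(B_1^*B_1-B_0^*B_0).$$
Suppose that $r=\|\Delta\|>0$, and choose unit vectors $y$ with $(\Delta\Delta^*-r^2)y\to0$. Then
$$2\eta r\|\Sigma^*y\|\ge\langle\Sigma^*y,(\Delta^*\Sigma+\Sigma^*\Delta)\Delta^*y\rangle=\|\Sigma\Delta^*y\|^2+\langle\Sigma\Sigma^*y,\Delta\Delta^*y\rangle\ge r^2\|\Sigma^*y\|^2-o(1).$$
Since $\|\Sigma^*y\|\ge\|\Delta^*y\|\to r$, we obtain $r^2\le2\eta$. Finally, $\|B_1-WB_0\|\le r$.

For sharpness, let $U$ be uniform on $\{\pm1\}^2$ among controls. Let $Y_t^0\in\{\pm1\}$, with
$$E(Y_0^0\mid U)=U_1/2,\qquad E(Y_1^0\mid U)=\big(\rho U_1+\sqrt{1-\rho^2}\,U_2\big)/2 .$$
For $0<\rho<1$, we have $\eta=\sqrt{1-\rho^2}/4$ and $\|B_1-WB_0\|^2=(1-\rho)/2$. This norm is attained with $g(y)=y$ and an $\ell$ that is affine in $U$. The ratio $\|B_1-WB_0\|^2/\eta$ tends to $2$ as $\rho\downarrow0$.

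At $\rho=0$, the mechanisms $\ell=1\pm U_2$ are compatible with the same observed law. They give $\theta=\pm\sqrt\eta$, with both standard deviations equal to $1$. ∎

### B.3 Theorem 3

*A common expansion.* Let $\mathcal E$ be the event that $\|w\|_n^2\ge\|w\|^2/2$ for all $w\in V=V_0\oplus V_1$.

We use the matrix Chernoff bound (Tropp, 2012). Consider an average of $n'$ i.i.d. positive semidefinite $k\times k$ matrices with mean $I$ and norm at most $\zeta^2$. It has an eigenvalue below $1/2$ with probability at most $k\exp\{-n'/(8\zeta^2)\}$. Since $\dim V_t\le\zeta^2$, this gives $\Pr(\mathcal E^c)=o(1/n)$. We work on $\mathcal E$.

Let $\Pi=\Pi_0\oplus\Pi_1$, $\bar u=\Pi u$ and $\bar v=\Pi v$. Applying (9) in the sample and in the population gives
$$\hat\theta_\omega-\theta_\omega=(\hat\Phi_\omega-\Phi_\omega)(\bar u,\bar v)-Q_\omega(v-\bar v,u-\bar u)+\hat Q_\omega(\hat v-\bar v,\hat u-\bar u). \tag{10}$$
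Define linear functionals on $V$ by
$$\rho_u(w)=\mathbb P_c(w_1g)-\hat Q_\omega(w,\bar u),\qquad\rho_v(w)=\mathbb P_{tr}w_0-\hat Q_\omega(\bar v,w).$$
They equal $\hat Q_\omega(w,\hat u-\bar u)$ and $\hat Q_\omega(\hat v-\bar v,w)$, respectively. Because $\hat Q_\omega(w,w)\ge\omega\|w\|^2/2$,
$$\|\hat u-\bar u\|\le\frac{2\|\rho_u\|}{\omega},\qquad\|\hat v-\bar v\|\le\frac{2\|\rho_v\|}{\omega},\qquad|\hat Q_\omega(\hat v-\bar v,\hat u-\bar u)|\le\frac{2\|\rho_u\|\|\rho_v\|}{\omega}. \tag{11}$$
The mean of $\rho_u(w)$ is $\langle w,J(I-\Pi)u\rangle$. Summing the variances of its coordinates in an orthonormal basis gives
$$E\|\rho_u\|^2\lesssim\|J(I-\Pi)u\|^2+\frac{\zeta^2}{n}\{\|g\|^2+(1+\omega)^2\|u\|^2\}. \tag{12}$$
The same bound holds for $\rho_v$, with $v$ in place of $u$ and $1$ in place of $\|g\|^2$.

Finally, let $\hat m\in V_0$ represent $\mathbb P_{tr}$ in the population inner product. Then $E\|\hat m-\Pi_0L_0\|^2\lesssim\zeta^2/n$ and $\|\hat L_0\|_n\le\sqrt2\|\hat m\|$. Also $\|\hat g\|_n^2\le\mathbb P_cg^2$.

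*Part (a).* Fix $\omega>0$. By (11) and (12), $\hat u\to u$ and $\hat v\to v$ in probability. Hence
$$\hat\theta_\omega=\langle\hat m,\hat u_0\rangle\to\theta_\omega,\qquad\omega\|\hat v\|_n^2=\langle\hat m,\hat v_0\rangle\to\omega\|v\|^2 .$$
By (7) and dominated convergence, $\hat\theta^{\tau_*}\to\theta^{\tau_*}$ in probability for each fixed $\tau_*>0$. Apply (8) in the sample and in the population, using $\omega\|u\|\le\|g\|$ and its sample version. This gives
$$|\hat\theta-\theta|\le2\|g\|\,\tau_*\|v\|+o_P(1),$$
with $v$ taken at $\omega=\tau_*$. Since $L_0\perp\ker C$,
$$\tau_*^2\|v\|^2=\langle L_0,\tau_*^2(C^*C+\tau_*^2)^{-1}L_0\rangle\to0\qquad\text{as }\tau_*\to0 .$$
This proves (a).

*Part (b).* The operator $|J|=|C|\oplus|C^*|$ commutes with $J$. By (R2), $u=|J|^\lambda(\omega+J)^{-1}(0,a)$, and similarly for $v$. Hence
$$\|u\|\le K\min(\omega^{\lambda-1},\omega^{-1}),\qquad\|v\|\le K\min(\omega^{\mu-1},\omega^{-1}). \tag{13}$$
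By (R3), $\|J(I-\Pi)\|\le\delta$. For a unit vector $w\perp V$, Jensen's inequality gives $\||J|^\lambda w\|\le\|Jw\|^\lambda\le\delta^\lambda$. Therefore
$$\|u-\bar u\|\le K\delta^\lambda/\omega,\qquad\|v-\bar v\|\le K\delta^\mu/\omega .$$

By (8) and (13), $|\theta^\tau-\theta|\le K^2\tau^s$. In (7), the range $x>n$ contributes $O(1/n)$ in expectation, both in the sample and in the population. We integrate (10) over $0\le x\le n$. On this range $\omega\ge\tau\ge\delta$, and $\int_0^n\omega(x)^{-1}dx\lesssim\log n$.

The second term of (10) is at most $(\omega+\delta)K^2\delta^s/\omega^2\lesssim\delta^s/\omega$ in absolute value. By (11)–(13), the third has expected absolute value
$$\lesssim\varepsilon^2\max(1,\omega^{s-2})/\omega\lesssim\varepsilon^s/\omega .$$
It follows that, on $\mathcal E$,
$$\hat\theta-\theta=(\mathbb P_{tr}-E_{tr})h_n+(\mathbb P_c-E_c)D_n+\mathrm{Rem},\qquad E(|\mathrm{Rem}|1_{\mathcal E})\lesssim\varepsilon^s\log n, \tag{14}$$
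where $h_n=\frac2\pi\int_0^n\bar u_0\,dx$ and $D_n=\frac2\pi\int_0^nD_\omega(\bar u,\bar v)\,dx$.

The spectral theorem gives $\|h_n\|\le\|g\|$, so $E_{tr}h_n^2\lesssim1$. By (R1), $\|f_0(Y_0)f_1(Y_1)\|\le\sqrt K\|f_0\|\|f_1\|$, and $C,C^*$ map $L^2$ to $L^\infty$ with norm at most $K$. By (5) and (R3), $\|\omega\bar v_1\|_\infty\le K^2\|v\|$ and $\|\omega\bar u_0\|_\infty\le K^2\|u\|$. Since also $\|v_1\|\le\|L_0\|/\omega^2$,
$$\|D_\omega(\bar u,\bar v)\|\lesssim\|v_1\|+\|u\|\|v\|\lesssim\min(\omega^{s-2},\omega^{-2}). \tag{15}$$
Thus $\|D_n\|\lesssim1$ if $s>1$, and $\|D_n\|\lesssim\tau^{s-1}\log n$ otherwise. As $n^{-1/2}\le\varepsilon$, part (b) follows from (14).

*Part (c).* The rate condition forces $s>1$, and hence $\lambda>0$. Since $\delta\to0$, the projection $\Pi_0$ tends to the identity on the closure of the range of $C^*$. So $h_n\to W^*g$ in $L^2(P_0)$, and also among the treated because $L_0\le K$.

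Fix $x>0$. Then $\omega(x)\to x$, and $(\bar u,\bar v)$ converges in $L^2$ to the solution of (5) at $\omega=x$. All four components stay uniformly bounded, by (5), (R1) and (R3). Therefore $D_{\omega(x)}(\bar u,\bar v)\to D_x(u,v)$ in $L^2$. By (15), the integrable function $\min(x^{s-2},x^{-2})$ dominates the norms up to a constant, so $D_n\to D$ in $L^2$. Equations (5) give $E_cD=0$. The expansion now follows from (14).

For efficiency, multiply the control and treated laws by $1+\xi S_c$ and $1+\xi S_{tr}$, where the scores are bounded and have mean zero. Let hats refer to the perturbed law, and take $\Pi=I$ and $\tau=|\xi|$. For small $\xi$, (10) and (11) remain valid, with
$$\|\rho_u\|\lesssim|\xi|\max(1,\omega^{\lambda-1}),\qquad\|\rho_v\|\lesssim|\xi|\max(1,\omega^{\mu-1}).$$
At $\omega=\tau$, these bounds give $\|\hat u\|\lesssim\tau^{\lambda-1}$ and $\|\hat v\|\lesssim\tau^{\mu-1}$. By (8), regularization changes (2) by $O(|\xi|^s)$ under either law. Now integrate (10) over $x\le\xi^{-2}$ as before. The functional (2) changes by
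$$\xi\{E_{tr}(S_{tr}W^*g)+E_c(S_cD)\}+o(\xi)+O\big(|\xi|^s\log|\xi|^{-1}\big).$$
Since $s>1$, the functional is pathwise differentiable, and the influence function in (c) is its unique nonparametric gradient. An asymptotically linear estimator with this influence function is regular and efficient (van der Vaart, 1998, Lemma 25.23). ∎

### B.4 Theorem 4

*Upper bound.* Use piecewise polynomials of degree $\lceil\alpha\rceil$ on $m^d$ equal cubes. The marginal densities are bounded above and below. Standard polynomial approximation therefore gives (R3), with $\delta\asymp m^{-\alpha}$ and $\zeta^2\asymp m^d$. Take $m\asymp n^{1/(2\alpha+d)}$ in Theorem 3(b).

*Parametric lower bound.* Let $P_0,P_1$ be uniform. Let $q_1,q_2$ be the normalized Legendre polynomials of degrees $1$ and $2$ in the first coordinate, so that $g=1/2+q_1/\sqrt{12}$. Throughout, $Y_1$ is uniform and independent of $Y_0$ among the treated.

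Take the control density $1+q_1(y_0)q_1(y_1)/32$ and $L_0=1\pm c\,n^{-1/2}q_1$. By Lemma 1, both laws lie in $\mathcal P$. Their values of $\theta$ differ by a multiple of $n^{-1/2}$. For small $c$, Le Cam's two-point method gives the term $n^{-1/2}$.

*Construction for the second term.* We hide the sign of $\theta-1/2$ along a chain of weak canonical directions. Let $N=2\lceil\log_2n\rceil$. Let $m$ be the least integer such that
$$8Nn\kappa^2\le k,\qquad\text{where }\kappa=m^{-\alpha},\ k=\lfloor m^d/N\rfloor .$$
Then $\kappa\asymp(nN^2)^{-\alpha/(2\alpha+d)}$, and $k\le n$ for large $n$. Put $\beta=(\kappa/N)^\lambda/2$ and $\beta'=(\kappa/N)^\mu/2$. Define the orthonormal pair
$$e=\beta q_1+\sqrt{1-\beta^2}\,q_2,\qquad\psi=\sqrt{1-\beta^2}\,q_1-\beta q_2 .$$

Take a smooth, even bump supported inside the unit cube centered at the origin. Its third derivative in the first coordinate is odd and is orthogonal to polynomials of degree at most two. Place $L^2$-normalized copies $b_{ji}$ of this derivative on distinct cubes of side $1/m$, for $2\le j\le N-1$ and $1\le i\le k$. With independent uniform signs $x_1,x_N,x_{ji}$, define
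$$w_1=x_1e,\qquad w_j=k^{-1/2}\sum_ix_{ji}b_{ji}\quad(1<j<N),\qquad w_N=x_Nq_2 .$$
Evaluate $w_j$ at $y_1$ for odd $j$ and at $y_0$ for even $j$. The control density and $L_0$ are
$$1+\frac{\psi(y_1)q_1(y_0)}{32}+\kappa\sum_{j=1}^{N-1}w_jw_{j+1},\qquad L_0=1+\beta'q_2 . \tag{16}$$

*Membership in $\mathcal P$.* The functions attached to each period in (16) are orthonormal and have mean zero. On the span of the $w_j$, the operator $\begin{pmatrix}0&C^*\\C&0\end{pmatrix}$ is $\kappa H$, where $H$ is the adjacency matrix of a path with $N$ vertices. The eigenvalues of $H$ are $2\cos\{\pi r/(N+1)\}$, $r=1,\dots,N$. As $N$ is even, the chain's canonical correlations lie in $[\kappa/N,2\kappa]$. Because $q_1=\sqrt{1-\beta^2}\,\psi+\beta e$, condition (R2) holds.

A unit combination of the $w_j$ from one period has supremum norm $O(\sqrt N)$. Its $H^\alpha$ norm is $O(m^\alpha)$, by scaling and interpolation. As $\kappa m^\alpha=1$ and $\kappa N^2\to0$, the Sobolev condition and (R1) hold. Finally, $\|\psi\|_\infty<4$ and $\mu\ge1/2$, so the sum in Lemma 1 is at most
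$$\frac12+O(\kappa N^2)+\frac{\beta'^2N}{\kappa}\le\frac34+o(1).$$
Hence every choice of signs gives a law in $\mathcal P$.

*Separation.* By (2) and (7),
$$\theta=\frac12+\frac{\beta\beta'}{\sqrt{12}}\,x_1x_N\cdot\frac2\pi\int_0^\infty[H(H^2+z^2)^{-1}]_{1N}\,dz .$$
The integrand is the real part of $[(H-iz)^{-1}]_{1N}$. By Cramer's rule it equals $\pm1/d_N(z)$ with a fixed sign, where $d_0=1$, $d_1=z$ and $d_j=zd_{j-1}+d_{j-2}$. Induction gives $0<d_N(z)\le(1+z)^N$, so the integral has modulus at least $1/(N-1)$. Therefore $\theta=1/2+\Gamma x_1x_N$ for a constant $\Gamma$ satisfying
$$|\Gamma|\gtrsim\kappa^s/N^{s+1}\gtrsim n^{-s\alpha/(2\alpha+d)}(\log n)^{-5}.$$
The Bayes risk for absolute loss is $|\Gamma|\{1-E|E(x_1x_N\mid\text{data})|\}$. It remains to show that $E\{E(x_1x_N\mid\text{data})^2\}\to0$.

*Reduction to binary observations.* The density (16) is a mixture. It gives weight $1/2$ to $1+\psi q_1/16$, and weight $1/\{2(N-1)\}$ to each density $1+2(N-1)\kappa w_jw_{j+1}$. Reveal the component of every control observation, which can only increase the preceding expectation. The first component and the treated data do not depend on the signs.

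In component $j$, at least one of $w_j,w_{j+1}$ is built from bumps. Reflecting its argument through the center of its cube reverses $w_jw_{j+1}$ and preserves Lebesgue measure. So the unordered pair consisting of an observation and its reflection has a law free of the signs.

Given this pair, the observation is equivalent to a $\pm1$ variable with mean $\varrho\,xx'$. Here $x,x'$ are the two signs attached to its location, and $\varrho=2(N-1)\kappa|w_jw_{j+1}|$. Regard the observation as an edge between those signs, with strength $\varrho$.

*Percolation bound.* We use the information-percolation method of Polyanskiy and Wu (2020) and Abbe and Boix-Adserà (2020), and prove the case we need. Condition on all unordered pairs and on all edge values but one. Let $M$ and $M'$ be the resulting posterior means of $x_1x_N$ and $xx'$, and let $M''$ be their posterior covariance. By Bayes' rule, after the remaining value is seen, the expected squared posterior mean of $x_1x_N$ is
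$$M^2+\frac{\varrho^2M''^2}{1-\varrho^2M'^2}.$$
This is convex in $\varrho^2\in[0,1]$. It can therefore only increase if the edge is made noiseless ("open") with probability $\varrho^2$ and is deleted otherwise.

Do this for each edge in turn. With noiseless edges, the posterior mean of $x_1x_N$ is $\pm1$ if an open path joins $x_1$ to $x_N$, and is $0$ otherwise. Thus $E\{E(x_1x_N\mid\text{data})^2\}$ is at most the probability of such a path.

Let $k_j=k$ for $1<j<N$, and let $k_1=k_N=1$. One observation creates an open edge between two specified signs in layers $j,j+1$ with probability at most $2N\kappa^2/(k_jk_{j+1})$. A self-avoiding path from $x_1$ to $x_N$ has $r\ge N-1$ edges, and there are at most $(2k)^{r-1}$ such paths of length $r$. Distinct edges come from distinct, independent observations. The probability of an open path is therefore at most
$$\sum_{r\ge N-1}(2k)^{r-1}\frac{(2Nn\kappa^2)^r}{k^{2(r-1)}}=\frac k2\sum_{r\ge N-1}\Big(\frac{4Nn\kappa^2}{k}\Big)^r\le k\,2^{1-N}\le\frac2n .$$
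This proves the lower bound. The root-$n$ threshold follows because $s\alpha/(2\alpha+d)>1/2$ exactly when $(s-1)\alpha>d/2$. ∎

## References

Abbe, E. and Boix-Adserà, E. (2020). An information-percolation bound for spin synchronization on general graphs. *Annals of Applied Probability* 30.

Athey, S. and Imbens, G. W. (2006). Identification and inference in nonlinear difference-in-differences models. *Econometrica* 74.

Bennett, A., Kallus, N., Mao, X., Newey, W., Syrgkanis, V. and Uehara, M. (2023). Source condition double robust inference on functionals of inverse problems. arXiv preprint.

Breiman, L. and Friedman, J. H. (1985). Estimating optimal transformations for multiple regression and correlation. *Journal of the American Statistical Association* 80.

Ding, P. and Li, F. (2019). A bracketing relationship between difference-in-differences and lagged-dependent-variable adjustment. *Political Analysis* 27.

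Hu, Y. and Schennach, S. M. (2008). Instrumental variable treatment of nonclassical measurement error models. *Econometrica* 76.

Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.

Kenny, D. A. (1975). A quasi-experimental approach to assessing treatment effects in the nonequivalent control group design. *Psychological Bulletin* 82.

Lancaster, H. O. (1958). The structure of bivariate distributions. *Annals of Mathematical Statistics* 29.

Miao, W., Geng, Z. and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105.

Park, C., Richardson, D. B. and Tchetgen Tchetgen, E. J. (2024). Single proxy control. *Biometrics* 80.

Park, C. and Tchetgen Tchetgen, E. J. (2022). A nonparametric framework for universal difference-in-differences. arXiv:2212.13641.

Polyanskiy, Y. and Wu, Y. (2020). Application of the information-percolation method to reconstruction problems on graphs. *Mathematical Statistics and Learning* 2.

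Powers, R. T. and Størmer, E. (1970). Free states of the canonical anticommutation relations. *Communications in Mathematical Physics* 16.

Roth, J. and Sant'Anna, P. H. C. (2023). When is parallel trends sensitive to functional form? *Econometrica* 91.

Tchetgen Tchetgen, E. J., Park, C. and Richardson, D. B. (2024). Universal difference-in-differences for causal inference in epidemiology. *Epidemiology* 35; arXiv:2302.00840.

Torous, W., Gunsilius, F. and Rigollet, P. (2024). An optimal transport approach to estimating causal effects via nonlinear difference-in-differences. arXiv:2108.05858.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* 12.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Vollmer, S., Pfister, N. and Weichwald, S. (2026). Identifying causal effects using a single proxy variable. arXiv:2604.09135.
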